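\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Perf}{\operatorname{PerfMatch}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Handshake Proof of an Odd Pfaffian Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Handshake Proof of an Odd Pfaffian Number}
\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The Pfaffian number of a graph measures how many Pfaffians must be combined linearly to produce its perfect-matching polynomial.
Miranda and Lucchesi conjectured in 2011 that it is always one or even.
In 2026, Pant and Singh refuted this by showing that \(K_{3,3}\sqcup K_{3,3}\) has Pfaffian number \(13\).
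We give a short, self-contained proof of their theorem.
Thirteen terms arise from expanding a square, while twelve or fewer would yield a cubic multigraph with an odd number of vertices.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Graphs are finite and simple; multigraphs may have parallel edges but no loops. We write \([n]=\{1,\ldots,n\}\) and use \(\sqcup\) for disjoint union. Let \(G\) be a graph on \([2n]\) with a variable \(x_e\) for each edge \(e\), and let \(\mathcal M(G)\) be its set of perfect matchings. Suppose that an orientation \(D\) directs the edges of \(M\in\mathcal M(G)\) as \(i_1\to j_1,\ldots,i_n\to j_n\). The \emph{sign} \(\sgn_D(M)\) is then the sign of the permutation \((i_1,j_1,\ldots,i_n,j_n)\) of \([2n]\). The \emph{perfect-matching polynomial} of \(G\) and the \emph{Pfaffian} of the weighted skew-adjacency matrix \(A_D\) of \(D\) are
\[
\Perf(G)=\sum_{M\in\mathcal M(G)}\prod_{e\in M}x_e,
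\qquad
\Pf(A_D)=\sum_{M\in\mathcal M(G)}\sgn_D(M)\prod_{e\in M}x_e .
\]
The \emph{Pfaffian number} \(\pf(G)\) is the least \(k\ge1\) such that
\[
\Perf(G)=\sum_{t=1}^{k}c_t\Pf(A_{D_t})
\]
for some orientations \(D_t\) and real numbers \(c_t\). Renumbering the vertices multiplies all signs by a common factor, so it does not affect \(\pf(G)\).

By a theorem of Kasteleyn~\cite{kasteleyn}, planar graphs have Pfaffian number one. Norine~\cite{norine} showed that the values \(2\), \(3\) and \(5\) never occur, and conjectured that only powers of four do. Miranda and Lucchesi~\cite{miranda} found a graph of Pfaffian number six and proposed that all values other than one are even. Junchaya, Miranda and Lucchesi~\cite{junchaya} later proved that the Pfaffian number is unbounded, and Pant and Singh~\cite{exponential} obtained exponential lower bounds. The evenness conjecture was then refuted by the following result.

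\begin{theorem}[Pant and Singh~\cite{odd}]
\label{thm:main}
\(\pf(K_{3,3}\sqcup K_{3,3})=13\).
\end{theorem}

As reported in~\cite{odd}, Miranda and Nunes da Silva found the same value independently by integer linear programming. The proof in~\cite{odd} reduces the theorem to a question about the \(6\times6\) all-ones matrix. Its upper bound is a table of thirteen terms, checked by multiplying two \(13\times6\) matrices. Its lower bound passes to functions on \(\mathbb F_2^4\), shows that their supports form a block design, and studies covers of \(\mathbb F_2^4\times\mathbb F_2^4\) by products of blocks through a series of incidence counts.

We give a simpler proof of both bounds. For the lower bound, we read the terms of a representation as weighted edges on six vertices. Applied to one copy of \(K_{3,3}\), this shows that a representation with at most four terms is a star together with a disjoint edge. Applied to two copies, it turns a representation with at most twelve terms into a violation of the handshake lemma.

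Several ingredients come from~\cite{odd}. The matrix formulation is theirs, and so are the thirteen terms, up to permuting rows and columns; we replace the table by a short derivation. We also keep their idea of testing a representation against the six sign vectors next to an unused one, which forces twelve terms. Our Lemma~\ref{lem:four} refines their three-out-of-four lemma~\cite[Section~4.5]{odd} and includes the known bound \(\pf(K_{3,3})\ge4\)~\cite{norine}. The new steps are the proof of that lemma by weighted edges and the final parity argument. They remove the need for the functions, the design, the covers and the closing incidence counts. No result from these papers is assumed below.

Section~\ref{sec:preliminaries} restates the problem in terms of matrices. The two bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:preliminaries}

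Call a column vector in \(\{\pm1\}^6\) \emph{odd} if it has an odd number of negative entries. There are \(32\) odd vectors, and they are closed under negation and under permuting coordinates. Let \(\one\in\R^6\) be the all-ones vector, and let \(p_i\) be the odd vector whose only negative entry is in position \(i\).

\subsection{The sign vectors of \(K_{3,3}\)}

Give \(K_{3,3}\) the colour classes \(\{1,3,5\}\) and \(\{2,4,6\}\). Its six perfect matchings correspond to the permutations \(\pi\in S_3\), with \(2i-1\) matched to \(2\pi(i)\). Listing their signs in a fixed order gives the \emph{sign vector} of an orientation.

\begin{lemma}
\label{lem:odd}
The sign vectors of the orientations of \(K_{3,3}\) are exactly the odd vectors.
\end{lemma}

\begin{proof}
If all edges leave \(\{1,3,5\}\), the matching \(\pi\) has sign \(\sgn(\pi)\), so the sign vector has three negative entries. Each edge lies in exactly two perfect matchings, and reversing it negates those two entries. Hence every sign vector is odd.

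Conversely, an even and an odd permutation in \(S_3\) differ by a transposition, so their matchings share an edge. One reversal therefore negates any two entries indexed by permutations of opposite parity, and two reversals negate any two indexed by permutations of equal parity. Repeating this, we reach every odd vector.
\qed
\end{proof}

\subsection{The matrix formulation}

\begin{lemma}
\label{lem:matrix}
\(\pf(K_{3,3}\sqcup K_{3,3})\) is the least \(k\) such that
\begin{equation}
\label{eq:rep}
\one\one^{\T}=\sum_{t=1}^{k}c_t\,u_tv_t^{\T}
\end{equation}
for some odd vectors \(u_t,v_t\) and real numbers \(c_t\).
\end{lemma}

\begin{proof}
Number the second copy like the first, shifted by \(6\). A perfect matching of the union is a pair of perfect matchings, one in each copy, and its sign is the product of their signs. Arrange the coefficients of the \(36\) matching monomials in a \(6\times6\) matrix. The perfect-matching polynomial becomes \(\one\one^{\T}\). A Pfaffian becomes \(uv^{\T}\), where \(u\) and \(v\) are the sign vectors of the two copies. The copies are oriented independently, so Lemma~\ref{lem:odd} gives the claim.
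\qed
\end{proof}

\section{The upper bound}
\label{sec:upper}

We split \(2\cdot\one\) into two parts and expand its square.

\begin{theorem}[Upper bound]
\label{thm:upper}
\(\pf(K_{3,3}\sqcup K_{3,3})\le13\).
\end{theorem}

\begin{proof}
Let \(r=(2,2,2,2,0,0)^{\T}\) and \(d=(0,0,0,0,2,2)^{\T}\). For \(i\in[4]\), the vector \(q_i=p_i-d\) is odd, with negative entries in positions \(i,5,6\). Since \(p_1+p_2+p_3+p_4=r+2d\),
\[
\sum_{i=1}^{4}\bigl(p_ip_i^{\T}-q_iq_i^{\T}\bigr)
=\sum_{i=1}^{4}\bigl(p_id^{\T}+dp_i^{\T}-dd^{\T}\bigr)
=rd^{\T}+dr^{\T}.
\]
Also \(r=p_5+p_6\) and \(d=p_4-q_4\). Expanding \(4\cdot\one\one^{\T}=(r+d)(r+d)^{\T}\) therefore gives
\[
4\cdot\one\one^{\T}
=(p_5+p_6)(p_5+p_6)^{\T}+(p_4-q_4)(p_4-q_4)^{\T}
+\sum_{i=1}^{4}\bigl(p_ip_i^{\T}-q_iq_i^{\T}\bigr).
\]
The right-hand side consists of \(4+4+8=16\) signed products of odd vectors. The two terms \(\pm q_4q_4^{\T}\) cancel, and the two terms \(p_4p_4^{\T}\) merge into one. Thirteen terms remain, and Lemma~\ref{lem:matrix} applies.
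\qed
\end{proof}

\section{The lower bound}
\label{sec:lower}

For \(v\in\R^6\), let \(\sigma(v)\) be the sum of its entries. For \(S\subseteq[6]\), let \(v^S\) be obtained from \(v\) by negating the entries in \(S\). An \emph{edge} will now mean a two-element subset of \([6]\).

\subsection{From vectors to edges}

Once an odd vector \(a\) is fixed, the other odd vectors can be treated as edges, and a linear identity among them gives one equation at each vertex.

\begin{lemma}
\label{lem:edges}
Let \(a\) be an odd vector.
\begin{enumerate}
\item[(i)] Every odd vector other than \(\pm a\) equals \(\pm a^e\) for some edge \(e\).
\item[(ii)] Let \(e_1,\ldots,e_k\) be edges, and let \(z,z_1,\ldots,z_k\in\R^m\) satisfy \(\sum_t a^{e_t}z_t^{\T}=\one z^{\T}\). Then
\[
4\sum_{t:\,i\in e_t}z_t=\bigl(\sigma(a)-2a_i\bigr)z
\qquad\text{for every }i\in[6].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
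(i) Such a vector differs from \(a\) in two or four positions. In the second case, its negative differs from \(a\) in two.

(ii) Multiply the identity on the left by \((a^{\{i\}})^{\T}\). The vectors \(a^{\{i\}}\) and \(a^e\) differ in one position if \(i\in e\), and in three otherwise, so their inner product is \(4\) or \(0\), respectively. The inner product of \(a^{\{i\}}\) and \(\one\) is \(\sigma(a)-2a_i\).
\qed
\end{proof}

\subsection{The four-term case}

We first apply Lemma~\ref{lem:edges} with \(m=1\).

\begin{lemma}
\label{lem:four}
Suppose that \(y_1+\cdots+y_k=2\cdot\one\), where \(k\le4\) and each \(y_t\) is a real multiple of an odd vector. Then \(k=4\), and the sums \(\sigma(y_t)\) are \(4,4,4,0\) in some order.
\end{lemma}

\begin{proof}
Up to sign, at most four of \(p_1,\ldots,p_6\) occur among the odd vectors used. After permuting coordinates, we may assume that \(a=p_6\) does not occur. By Lemma~\ref{lem:edges}(i), we can write \(y_t=w_ta^{e_t}\) with \(w_t\in\R\). The edges \(e_t\) form a multigraph \(\Gamma\) on \([6]\). Call \(\sum_{t:\,i\in e_t}w_t\) the \emph{load} of vertex \(i\). By Lemma~\ref{lem:edges}(ii) with \(z=2\), this load is \(2-a_i\). So vertex \(6\) has load \(3\), and the other vertices have load \(1\).

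In particular, no vertex is isolated. With at most four edges, \(\Gamma\) is disconnected, so its components have orders \(2+2+2\), \(3+3\), or \(2+4\). The first case is impossible, because the two vertices of a component of order two have equal loads. In the second case both components are two-edge paths, and the middle vertex of the path avoiding \(6\) would have load \(1+1\), which is also impossible.

Hence \(k=4\), and \(\Gamma\) consists of a single edge and a three-edge tree. The tree contains vertex \(6\), so its loads are \(3,1,1,1\). Its two colour classes have the same total load, since each edge contributes once to each. Thus one class is \(\{6\}\), and the tree is a star centred at \(6\).

Every edge of \(\Gamma\) now has an end of degree one and load \(1\), so \(w_t=1\) for all \(t\). Each edge \(\{i,6\}\) of the star gives \(y_t=p_i\), with sum \(4\). The remaining edge gives a vector with three negative entries, with sum \(0\).
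\qed
\end{proof}

\subsection{The parity contradiction}

We now apply Lemma~\ref{lem:edges} with \(m=6\).

\begin{theorem}[Lower bound]
\label{thm:lower}
\(\pf(K_{3,3}\sqcup K_{3,3})\ge13\).
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:rep} holds with \(k\le12\). At most \(24\) of the \(32\) odd vectors have the form \(\pm u_t\); let \(a\) be one of the others. By Lemma~\ref{lem:edges}(i), we can rewrite \eqref{eq:rep} as
\[
\one\one^{\T}=\sum_{t=1}^{k}a^{e_t}z_t^{\T},
\qquad z_t=\pm c_tv_t .
\]
The edges \(e_t\) form a multigraph \(\Gamma\) on \([6]\). Put \(s_i=\sigma(a)-2a_i\). This is nonzero, because \(\sigma(a)\in\{-4,0,4\}\). Lemma~\ref{lem:edges}(ii) with \(z=\one\) gives
\[
\sum_{t:\,i\in e_t}\frac{8}{s_i}\,z_t=2\cdot\one
\qquad\text{for every }i\in[6].
\]
By Lemma~\ref{lem:four}, every vertex of \(\Gamma\) has degree at least four. As \(\Gamma\) has at most twelve edges, every degree is exactly four. The same lemma now shows that, of the four edges \(e_t\) at vertex \(i\), three have \(\sigma(z_t)=s_i/2\) and one has \(\sigma(z_t)=0\).

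Delete all edges with \(\sigma(z_t)=0\). The remaining multigraph is cubic. Each of its edges \(e_t=\{i,j\}\) satisfies \(s_i=2\sigma(z_t)=s_j\), and hence \(a_i=a_j\). So the vertices \(i\) with \(a_i=-1\) induce a cubic multigraph by themselves. Since \(a\) is odd, there is an odd number of them, contradicting the handshake lemma. By Lemma~\ref{lem:matrix}, the bound follows.
\qed
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
Combine Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\hfill\(\square\)

\section{Concluding remarks}

The final contradiction comes from the same parity that makes \(K_{3,3}\) non-Pfaffian: every orientation gives an odd number of its perfect matchings a negative sign.

Pant and Singh~\cite{odd} also construct a connected cubic bipartite graph of Pfaffian number \(13\). Their deduction needs only the statement of Theorem~\ref{thm:main}, so it can be based on the present proof without change.

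They ask for the Pfaffian number of three copies of \(K_{3,3}\). Our argument starts from an odd vector that no term uses, and such a vector is guaranteed only when there are fewer than sixteen terms. That case therefore appears to need a further idea.

\begin{thebibliography}{6}

\bibitem{junchaya}
Junchaya, E., Miranda, A.A.A., Lucchesi, C.L.:
Lower bounds for the Pfaffian number of graphs.
In: WG 2026. LIPIcs, vol.~376, pp.~28:1--28:15 (2026). arXiv:2603.00334

\bibitem{kasteleyn}
Kasteleyn, P.W.:
Graph theory and crystal physics.
In: Harary, F. (ed.) Graph Theory and Theoretical Physics, pp.~43--110. Academic Press, London (1967)

\bibitem{miranda}
Miranda, A.A.A., Lucchesi, C.L.:
Matching signatures and Pfaffian graphs.
Discrete Mathematics \textbf{311}(4), 289--294 (2011)

\bibitem{norine}
Norine, S.:
Drawing 4-Pfaffian graphs on the torus.
Combinatorica \textbf{29}(1), 109--119 (2009)

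\bibitem{exponential}
Pant, P., Singh, R.:
Exponential lower bounds for the Pfaffian number of graphs.
arXiv:2605.21077 (2026)

\bibitem{odd}
Pant, P., Singh, R.:
An odd Pfaffian number.
arXiv:2609.22928 (2026)

\end{thebibliography}

\end{document}
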